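\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\newcommand{\git}{/\!\!/}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\sC}{\mathscr C}
\newcommand{\sG}{\mathscr G}
\newcommand{\sO}{\mathscr O}
\newcommand{\sP}{\mathscr P}
\newcommand{\sU}{\mathscr U}
\newcommand{\sW}{\mathscr W}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fM}{\mathfrak M^{\mathrm{tw}}}
\newcommand{\Vect}{\mathfrak{Vec}}
\newcommand{\Vs}{V^{\mathrm s}}
\newcommand{\LGQ}{\mathrm{LGQ}^{\Omega}_{g,k}(X,d)}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Aut}{Aut}
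\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dlog}{dlog}

\title[The moduli of $\Omega$-stable LG-quasimaps]
{A short proof of separatedness and properness for
$\Omega$-stable LG-quasimaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chang, Guo, Li, Li and Zhou introduced $\Omega$-stability for the
mathematical Gauged Linear Sigma Model. They showed that the resulting
moduli stack is a separated Deligne--Mumford stack of finite type, and that
it is proper when the GIT quotient is projective and the stability datum is
full. We give a shorter proof of these results for an arbitrary reductive
group, including the nonabelian boundedness that they proved in a second
paper. Separatedness follows from a computation with logarithmic
derivatives, and limits are obtained from stable maps to a projective
bundle. Boundedness follows from one finite set of semi-invariant functions,
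without canonical reductions of principal bundles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mixed-Spin-P fields \cite{CLLL} and the mathematical Gauged Linear Sigma
Model \cite{FJR} both count curves in a GIT quotient, after a twist by the
log dualizing sheaf $\omega$. Chang, Guo, Li, Li and Zhou \cite{CGLLZ1}
brought the two theories under a single stability condition, called
$\Omega$-stability. Their main theorems state that the moduli of
$\Omega$-stable LG-quasimaps is separated and of finite type, and give a
criterion for it to be proper. The aim of this paper is to prove these
theorems more simply, in the same generality.

The only earlier proof known to us occupies Sections~5 and~6 of
\cite{CGLLZ1}, together with the paper \cite{CGLLZ2} for nonabelian groups.
It constructs limits on surfaces with nonreduced special fiber, by three
kinds of blowups and a termination argument. It obtains uniqueness by
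analyzing all contractions of a common model, and it examines automorphism
groups case by case. For boundedness it uses canonical parabolic reductions,
the boundedness of semistable principal bundles and a convexity argument,
followed by descent for disconnected groups and for orbifold curves.

\medskip
We now describe what replaces these steps. The precise statements are in
Section~\ref{sec:outline}. After denominators are cleared, an LG-quasimap
gives a line bundle $M$ on the coarse curve and homomorphisms
\[
 \varphi_i:\omega^{a_i}\longrightarrow M,\qquad a_i>0,\quad i=1,\dots,N.
\]
Stability says that $M$ is ample, that the $\varphi_i$ have no common zero
at a node or marking, and that at any other point some $\varphi_i$ vanishes
to order at most $a_i$. The proof rests on three observations.

First, in a one-parameter family the bound on vanishing orders implies that
$M$ has local generators
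$\varphi_i(\dlog h_1\otimes\cdots\otimes\dlog h_{a_i})$. A logarithmic
derivative has no pole along the special fiber of \emph{any} nodal model.
So the ring $\bigoplus_\ell H^0(M^\ell)$ depends only on the generic fiber,
and the limit curve is its $\Proj$. This gives separatedness, and finiteness
of automorphism groups is then a formal consequence.

Second, mark all isolated zeros of the $\varphi_i$. The generic fiber
becomes a stable map to a projective bundle. Its limit has no rational
tails, because every unit on $\mathbb A^1$ is constant. Hence $\omega$ is
unchanged under pullback to the limit, and no blowups need to be tracked.

Third, let $W$ be a faithful representation of the group acting on the
affine scheme $V$. Finitely many semi-invariants on $V\times W$, of positive
degree in $W$, have no common zero on $\Vs\times(W\setminus0)$. They bound
the degree of every line subbundle of the vector bundle associated with $W$.
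This argument is the same for abelian, nonabelian and disconnected groups.

\medskip
Several ingredients are borrowed. The passage to the data $(M,\varphi_i)$ is
the comparison with projective space in \cite{CGLLZ1}. Marking base points,
taking a limit of stable maps, contracting tails and applying Hartogs'
theorem is the usual method for quasimaps \cite{MOP,CKM,CCK}. The twisted
target in Section~\ref{sec:target} is the one underlying the $R$-maps of
\cite{CJR}. Recovering a limit from a section ring is the standard argument
for log canonical models \cite{KSB,Has}, and ordinary quasimaps are studied
through log pairs in \cite{HH}. Our Lemma~\ref{lem:dlog} is an elementary
form of inversion of adjunction on a surface. Degree inequalities are derived
from invariants in \cite{RR} and in the abelian case of \cite{CGLLZ1}; our
modification is to take the invariants on $V\times W$. The passage from
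vector bundles to principal bundles is standard (see \cite{HN}), and the
bundle $\sG$ below is a generating sheaf in the sense of \cite{OS}. No result
of \cite{CGLLZ1,CGLLZ2} is used, nor any boundedness or properness theorem
for quasimaps.

\section{A brief outline of the setting}\label{sec:outline}

\subsection{The main theorems}
Let $V$ be an affine scheme of finite type over $\CC$, with an action of a
reductive group $\Gamma$, not necessarily connected. Let $\varpi,\vartheta$
be characters of $\Gamma$ with $\varpi$ surjective, and put $G=\ker\varpi$
and $\theta=\vartheta|_G$. Assume that the $\theta$-semistable locus for $G$
is nonempty and equal to the stable locus $\Vs$. Then $X=[\Vs/G]$ is a
separated Deligne--Mumford stack of finite type, with coarse space
$V\git_\theta G$. The locus $\Vs$ is $\Gamma$-invariant, since conjugation
by $\Gamma$ preserves $G$ and $\theta$.

A character $\alpha$ of $\Gamma$ gives a line bundle $L_\alpha$ on
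$[V/\Gamma]$. Its sections are the functions of \emph{weight} $\alpha$, that
is, those with $f(\gamma v)=\alpha(\gamma)f(v)$. Fix nonzero functions
$S=\{f_1,\dots,f_N\}$ and a rational number $A$, where
\[
 f_i\text{ has weight }w_i\vartheta+c_i\varpi,\qquad w_i>0,\qquad
 A>c_i/w_i .
\]
Put $\Omega=(S,A,\vartheta)$. The common zero locus $V(S)$ contains
$V\setminus\Vs$, and $S$ is called \emph{full} if the two sets are equal.

Twisted curves are balanced, as in \cite[\S4]{AV}. We write
$(\sC,\Sigma)$ for a pointed twisted curve and $C$ for its coarse curve.
Nodes and markings are called \emph{special} points. The log dualizing sheaf
of $\sC$ is pulled back from $C$, and we denote both sheaves by $\omega$.

\begin{defi}[\cite{CGLLZ1}]
An \emph{$\Omega$-stable LG-quasimap} is a tuple $\xi=(\sC,\Sigma,u,\kappa)$,
where $u:\sC\to[V/\Gamma]$ is representable,
$\kappa:u^*L_\varpi\to\omega$ is an isomorphism, and the following hold.
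\begin{itemize}
\item[$\Omega$-1.] The locus $u^{-1}[V(S)/\Gamma]$ is finite and contains no
special point.
\item[$\Omega$-2.] For each nonspecial point $x$ there is an $i$ with
$(\ord_x(u^*f_i)+c_i)/w_i\le A$.
\item[$\Omega$-3.] The $\mathbb Q$-line bundle
$u^*L_\vartheta\otimes\omega^A$ has positive degree on every irreducible
component.
\end{itemize}
\end{defi}

The prestability condition of \cite{CGLLZ1} on base points follows from
$\Omega$-1. In families the three conditions are imposed on geometric
fibers. Let $\LGQ$ be the stack of $\Omega$-stable LG-quasimaps of genus $g$
with $k$ markings and $\deg u^*L_\vartheta=d$. We prove the two main theorems
of \cite{CGLLZ1}.

\begin{theo}\label{thm:sep}
$\LGQ$ is a separated Deligne--Mumford stack of finite type over $\CC$.
\end{theo}

\begin{theo}\label{thm:proper}
If $V\git_\theta G$ is projective and $S$ is full, then $\LGQ$ is proper.
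\end{theo}

\subsection{Standard results}
Throughout, $T=\Spec R$, where $R$ is a complete discrete valuation ring
containing $\CC$ with algebraically closed residue field. We write $t$ for a
uniformizer and $\eta$ for the generic point, and a subscript $0$ denotes the
closed fiber. A \emph{base change} is the passage to the normalization of $R$
in a finite extension of its fraction field. The valuative criteria may be
checked on such $T$, allowing base change \cite[\S7]{LMB}.

Besides basic invariant theory and Serre duality on smooth orbifold curves,
we use the following results.

\begin{itemize}
\item[(F1)] The stack $\fM$ of $k$-pointed twisted curves of genus $g$ is
algebraic and locally of finite type, with separated quasi-compact diagonal.
Curves with a bounded number of components and stabilizers of bounded order
lie in a quasi-compact open substack. The kernel of $\Aut(\sC)\to\Aut(C)$ is
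finite \cite[\S1]{Ols}. The stack $\Vect_n$ of twisted curves with a vector
bundle of rank $n$ is algebraic and locally of finite type, with affine
diagonal over $\fM$ \cite[Theorem~1.2]{HR}.

\item[(F2)] Let $\mathfrak Y$ be a proper Deligne--Mumford stack over $T$
with projective coarse space. A \emph{twisted stable map} to $\mathfrak Y$ is
a representable morphism from a pointed twisted curve that induces a stable
map of coarse spaces. After base change, such a map over $\eta$ extends over
$T$, and the extension is unique
\cite[Theorem~1.4.1, Proposition~8.1.1]{AV}. This includes ordinary stable
maps and stable pointed curves.

\item[(F3)] Let $\mathfrak Y\to Y$ be a proper morphism from a
Deligne--Mumford stack to a scheme over $\CC$, and let $\Spec\Lambda\to Y$ be
a morphism from a discrete valuation ring. A lift of the generic point to
$\mathfrak Y$ extends to a representable lift of some root stack of
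$\Spec\Lambda$ at its closed point \cite[Theorem~3.1]{BV}.

\item[(F4)] Let $C'$ be a pointed nodal curve over $T$. A smooth rational
component $E\subset C'_0$ is a \emph{tail} if it has one special point, and a
\emph{bridge} if it has two. Suppose that $E$ is a tail or a bridge, and that
no component of $C'_\eta$ specializes to $E$ alone. Then there is a morphism
$\pi:C'\to C$ of pointed nodal curves over $T$ that contracts $E$ to a point
$q$, is an isomorphism over $C\setminus q$, and satisfies
$\pi_*\sO_{C'}=\sO_C$. For a tail, $q$ is nonspecial. For a bridge,
$\pi^*\omega_C=\omega_{C'}$ for the log dualizing sheaves. (Add three
markings on every other component and stabilize \cite{Knu}.) If $C'_\eta$ is
stable, a sequence of these contractions leads to its stable limit.
\end{itemize}

\section{The $\Omega$-stability condition}

\subsection{Systems of fields}
Choose an integer $m>0$ that is divisible by every $w_i$ and has
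$mA\in\mathbb Z$. Put
\[
 F_i=f_i^{m/w_i},\qquad a_i=m(A-c_i/w_i)\in\mathbb Z_{>0}.
\]

\begin{defi}
A \emph{system} $(C,M,\varphi)$ consists of a pointed nodal curve $C$, a line
bundle $M$, and homomorphisms $\varphi_i:\omega^{a_i}\to M$ for
$i=1,\dots,N$. Its \emph{base locus} is the common zero locus of the
$\varphi_i$. It is \emph{admissible} if the base locus contains no special
point, and for each nonspecial point $x$ there is an $i$ with
$\ord_x\varphi_i\le a_i$. It is \emph{stable} if, in addition, $M$ is ample.
\end{defi}

Let $\xi$ be a tuple satisfying $\Omega$-1. By means of $\kappa$, set
\[
 M=u^*L_\vartheta^{m}\otimes\omega^{mA},\qquad
 \varphi_i=u^*F_i\in H^0(M\otimes\omega^{-a_i}).
\]
Near each special point, some $\varphi_i$ identifies $M$ with $\omega^{a_i}$.
So these data descend to a system on $C$, the \emph{system of $\xi$}. Since
$\ord_x\varphi_i=(m/w_i)\ord_x u^*f_i$, conditions $\Omega$-2 and $\Omega$-3
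hold if and only if this system is stable. The degree of $M$ is
\[
 D=m\bigl(d+A(2g-2+k)\bigr).
\]

On each component $E$ of an admissible system, some $\varphi_i$ is not
identically zero. For that $i$ we have
\begin{equation}\label{eq:deg}
 a_i\deg\omega|_E\le\deg M|_E .
\end{equation}

\subsection{Algebraicity and openness}
Fix a faithful representation $W$ of $\Gamma$ with $W\cong W^\vee$. For
example, take the sum of any faithful representation and its dual. Let
$n=\dim W$. A morphism $u$ has an underlying $\Gamma$-bundle $\sP$, and we
put $\sW=\sP\times_\Gamma W$.

Conversely, given a vector bundle $\sW$ of rank $n$, the pair $(u,\kappa)$ is
specified by choosing in turn a section of each of
\begin{equation}\label{eq:three}
 \mathrm{Fr}(\sW)/\Gamma,\qquad \sP\times_\Gamma V,\qquad
 \mathrm{Isom}(\sP\times_\Gamma\CC_\varpi,\omega).
\end{equation}
Here $\mathrm{Fr}(\sW)$ is the frame bundle, and the first section defines
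$\sP$. All three are associated bundles with affine fiber of finite type. For
the first, $GL(W)/\Gamma$ is affine because $\Gamma$ is reductive.

\begin{lemm}\label{lem:alg}
The stack $\LGQ$ is an open substack of a stack that is affine and of finite
type over $\Vect_n$.
\end{lemm}

\begin{proof}
The sections of a vector bundle on the fibers of a family of twisted curves
are represented by an affine scheme of finite type over the base. An affine
scheme of finite type with a linear algebraic group action is the zero fiber
of an equivariant polynomial map between two representations. Hence the
sections of each bundle in \eqref{eq:three} are also represented by an affine
scheme of finite type. The stack of all tuples $(\sC,\Sigma,u,\kappa)$ is
therefore affine and of finite type over $\Vect_n$.

Representability of $u$ means that the stabilizers of $\sC$ act faithfully on
$\sW$, which is an open condition. So are $\Omega$-1, $\Omega$-3 and the
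condition on the degree. Now assume $\Omega$-1. The points where $\Omega$-2
fails are the common zeros of the relative $a_i$-jets of the $\varphi_i$.
They form a closed subset of the base locus, which is proper over the base.
So $\Omega$-2 is open as well.
\end{proof}

\begin{lemm}\label{lem:hartogs}
Let $\sC$ be a twisted curve over $T$, and let $Q$ be a finite set of
nonspecial points of $\sC_0$. Vector bundles, their sections, pairs
$(u,\kappa)$, and isomorphisms of such objects extend uniquely from
$\sC\setminus Q$ to $\sC$.
\end{lemm}

\begin{proof}
Near $Q$, the stack $\sC$ is a regular scheme of dimension two. Vector
bundles extend because reflexive sheaves are locally free there. Sections of
affine morphisms extend by Hartogs' theorem. Apply this to $\sW$ and then to
the bundles \eqref{eq:three}.
\end{proof}

\subsection{The twisted target}\label{sec:target}
For a pointed nodal curve $C$, put
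\[
 \fX_C=C\times_{B\mathbb G_m}[\Vs/\Gamma],
\]
where the two maps to $B\mathbb G_m$ classify $\omega$ and $L_\varpi$. Over
an open set $U\subset C$ on which $\omega$ is trivial, this stack is
$U\times X$. Let $\sU$ be an open substack of a twisted curve with coarse
curve $C$. By definition, a pair $(u,\kappa)$ on $\sU$ with $u$ landing in
$[\Vs/\Gamma]$ is the same as a $C$-morphism $v:\sU\to\fX_C$. Since
$C\to B\mathbb G_m$ is representable, $u$ is representable if and only if $v$
is.

\section{Proof of main theorems: systems of fields}

This section proves the valuative criteria for stable systems. The generic
fiber is allowed to be nodal throughout.

\subsection{Uniqueness of the limit curve}

\begin{lemm}\label{lem:dlog}
Let $(C,M,\varphi)$ be an admissible system over $T$. Suppose that all
isolated zeros of the $\varphi_{i,\eta}$ are rational points. Then $C$ is
covered by \'etale charts, on each of which $M$ is generated by a section
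\[
 \varphi_i(\alpha_1\otimes\cdots\otimes\alpha_{a_i})
\]
for some $i$. Here each $\alpha_j$ is a rational differential that, at each
generic point of the chart, equals $\dlog h=dh/h$ for a nonzero rational
function $h$.
\end{lemm}

\begin{proof}
It suffices to find a chart around each closed point $x\in C_0$. If $x$ is
special, some $\varphi_i$ is an isomorphism at $x$. At a marking $z=0$, the
sheaf $\omega$ is generated by $\dlog z$. At a node $yz=\tau$ with
$\tau\in R$, it is generated by the form that equals $\dlog z$ where
$z\neq0$ and $\dlog(1/y)$ where $y\ne0$. Take every $\alpha_j$ to be this
generator.

Let $x$ be nonspecial, with relative coordinate $z$ vanishing at $x$. Choose
$i$ such that $\varphi_i|_{C_0}$ has order $r\le a_i$ at $x$. The part of the
divisor of $\varphi_i$ through $x$ is finite and flat of degree $r$ over $T$.
By hypothesis it is a sum of $r$ sections, possibly repeated. Thus
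\[
 \varphi_i(dz^{\otimes a_i})=(z-b_1)\cdots(z-b_r)\,e,\qquad b_j\in tR,
\]
for a local generator $e$ of $M$. Take $\alpha_j=\dlog(z-b_j)$ for $j\le r$,
and $\alpha_j=\dlog(z-1)$ for $r<j\le a_i$. The resulting section is
$(z-1)^{r-a_i}e$, which generates $M$ near $x$.
\end{proof}

\begin{prop}\label{prop:unique}
Let $(C_1,M_1,\varphi_1)$ and $(C_2,M_2,\varphi_2)$ be stable systems over
$T$ with the same generic fiber. After base change, the identity of $C_\eta$
extends to an isomorphism of pointed curves $C_1\cong C_2$.
\end{prop}

\begin{proof}
Make a base change so that Lemma~\ref{lem:dlog} applies. We claim that
\[
 H^0(C_1,M_1^\ell)=H^0(C_2,M_2^\ell)\quad\text{inside }
 H^0(C_\eta,M_\eta^\ell),\qquad \ell\ge0 .
\]
Since $M_j$ is ample, we have $C_j=\Proj\bigoplus_\ell H^0(C_j,M_j^\ell)$. So
the claim gives $C_1\cong C_2$. The markings correspond because they do so
over $\eta$.

By symmetry it suffices to extend each $\sigma\in H^0(C_1,M_1^\ell)$ to
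$C_2$. As the closed fiber of $C_2$ is reduced, we need only check that
$\sigma$ is regular at each generic point of that fiber. Let $\Lambda$ be the
strict henselization of the local ring of $C_2$ at such a point. It is a
discrete valuation ring with uniformizer $t$, and the log dualizing sheaf of
$C_2$ pulls back to $\Omega^1_{\Lambda/R}$.

By properness, the map from the generic point of $\Spec\Lambda$ to $C_\eta$
extends to a map $\Spec\Lambda\to C_1$. This map lifts to a chart of
Lemma~\ref{lem:dlog}. Therefore
\[
 \sigma=\lambda\cdot
 \varphi_{i,\eta}(\dlog h_1\otimes\cdots\otimes\dlog h_{a_i})^{\ell},
 \qquad \lambda\in\Lambda,\quad h_j\in\Lambda[1/t]^\times .
\]
Write $h_j=t^{n_j}\varepsilon_j$ with $\varepsilon_j\in\Lambda^\times$. The
differentials are relative to $T$, so
$\dlog h_j=d\varepsilon_j/\varepsilon_j\in\Omega^1_{\Lambda/R}$. Since
$\varphi_{i,\eta}$ extends regularly to $C_2$, we conclude that
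$\sigma\in M_2^\ell\otimes\Lambda$.
\end{proof}

\subsection{Admissible extensions}

\begin{lemm}\label{lem:admissible}
After base change, an admissible system $(C_\eta,M_\eta,\varphi_\eta)$
extends to an admissible system over $T$.
\end{lemm}

\begin{proof}
After base change, choose a finite set $B$ of nonspecial rational points that
contains every nonspecial isolated zero of every $\varphi_{i,\eta}$. Enlarge
$B$ so that $(C_\eta,\Sigma\cup B)$ is a stable curve. For $b\in B$ put
\[
 e_b=\max_i\,(a_i-\ord_b\varphi_{i,\eta}).
\]
Admissibility says that $e_b\ge0$. By the choice of $e_b$, the
$\varphi_{i,\eta}$ induce a surjection
\begin{equation}\label{eq:surj}
 \bigoplus_i\omega(B)^{a_i}\longrightarrow
 M_\eta\Bigl(\sum_{b\in B}e_b\,b\Bigr).
\end{equation}

Let $\overline C$ be the stable limit of $(C_\eta,\Sigma\cup B)$, with log
dualizing sheaf $\overline\omega$. Let $\overline P\to\overline C$ be the
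projective bundle of rank one quotients of
$\bigoplus_i\overline\omega^{\,a_i}$. Then \eqref{eq:surj} defines a stable
map $(C_\eta,\Sigma\cup B)\to\overline P$. By (F2) it extends, after base
change, to a stable map $s:(C,\Sigma\cup B)\to\overline P$ over $T$. The
induced map $\pi:C\to\overline C$ is the stabilization. With $J=s^*\sO(1)$,
we obtain homomorphisms
\[
 \psi_i:\pi^*\overline\omega^{\,a_i}\longrightarrow J
\]
that extend \eqref{eq:surj} and have no common zero.

We claim that $(C_0,\Sigma\cup B)$ has no tail. Suppose that $E$ is one, and
let $E^\circ\cong\mathbb A^1$ be the complement of its node. An isolated zero
of $\psi_i|_{E^\circ}$ would be the specialization of an isolated zero of
$\psi_{i,\eta}$ in the smooth locus. All such zeros lie in $\Sigma\cup B$,
whose sections miss $E^\circ$. So each $\psi_i|_{E^\circ}$ is either
identically zero or nowhere zero. Since $\pi(E)$ is a point, $s$ maps $E$ to
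one fiber of $\overline P$, with homogeneous coordinates $\psi_i$. The ratios
of the nonzero coordinates are units on $\mathbb A^1$, hence constants. So
$s$ contracts $E$, contrary to stability.

Thus $\pi$ contracts only bridges, and $\pi^*\overline\omega=\omega(B)$ by
(F4). Put $M=J(-\sum e_b\,b)$. Then $\psi_i$ defines a rational section
$\varphi_i$ of $M\otimes\omega^{-a_i}$ that extends $\varphi_{i,\eta}$. It is
regular over $\eta$ and away from $B$, hence everywhere by
Lemma~\ref{lem:hartogs}. Away from $B$ the $\varphi_i$ have no common zero.
At the point $b_0$ where a section $b\in B$ meets $C_0$, choose $i$ with
$\psi_i(b_0)\ne0$. Then
\[
 \ord_{b_0}(\varphi_i|_{C_0})=a_i-e_b\le a_i .
\]
So the system is admissible once the markings $B$ are forgotten.
\end{proof}

\subsection{Stabilization}

\begin{prop}\label{prop:exist}
After base change, a stable system over $\eta$ extends to a stable system
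over $T$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:admissible} we may assume that admissible extensions exist.
Choose one, $(C',M',\varphi')$, whose closed fiber has the fewest components.
Suppose that $\deg M'|_E\le0$ for a component $E\subset C'_0$. Since
$M'_\eta$ is ample, no component of $C'_\eta$ specializes to $E$ alone. In
particular $E\neq C'_0$. By \eqref{eq:deg} we have $\deg\omega|_E\le0$, so
$E$ is a tail or a bridge. Let $\pi:C'\to C$ contract $E$ to $q$, as in (F4).
We will construct an admissible extension on $C$, contradicting minimality.
Choose $i$ such that $\varphi'_i$ is nonzero at a node lying on $E$.

If $E$ is a bridge, then $\varphi'_i|_E$ is a nonzero section of a line
bundle of degree at most zero, so it vanishes nowhere. Hence $\varphi'_i$
identifies $M'$ with $\pi^*\omega^{a_i}$ near $E$, and $M'$ descends to a
line bundle $M$ on $C$. All the $\varphi'_j$ descend too, because
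$\pi_*\sO_{C'}=\sO_C$. The resulting system is admissible, as
$\varphi_i(q)\ne0$.

If $E$ is a tail, then $q$ is nonspecial. By Lemma~\ref{lem:hartogs}, the
system on $C'\setminus E=C\setminus q$ extends to a system $(C,M,\varphi)$.
Count with multiplicity the zeros of $\varphi_{i,\eta}$ that specialize into
$E$ on $C'$. They are exactly those that specialize to $q$ on $C$. Since
$\varphi'_i$ is nonzero at the node of $E$, both zero schemes are flat over
$T$ along these loci. Therefore
\[
 \ord_q(\varphi_i|_{C_0})=\deg(M'\otimes\omega^{-a_i})|_E
 =\deg M'|_E+a_i\le a_i .
\]
So this system is admissible as well.
\end{proof}

\section{The general case}

\subsection{Boundedness}

\begin{prop}\label{prop:bounded}
The stack $\LGQ$ is of finite type.
\end{prop}

We first bound the curves. Let $\xi$ be a $\CC$-point of $\LGQ$. The bundle
$M$ is ample of degree $D$, so $C$ has at most $D$ components. By
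\eqref{eq:deg}, each component $E$ satisfies
\begin{equation}\label{eq:bounds}
 0<\deg M|_E\le D,\qquad -2\le\deg\omega|_E\le D .
\end{equation}
Hence the degrees of $u^*L_\vartheta$ and $u^*L_\varpi$ on the components are
bounded. Let $N_0$ bound the orders of the stabilizers of $X$. By
Section~\ref{sec:target}, it also bounds those of $\sC$. So by (F1) the curves
$\sC$ lie in a quasi-compact open substack of $\fM$.

The next lemma is the main point in bounding the bundles.

\begin{lemm}\label{lem:invariants}
There are finitely many functions $h_j$ on $V\times W$ with no common zero on
$\Vs\times(W\setminus0)$, such that each $h_j$ is homogeneous of degree
$r_j>0$ in $W$ and has a weight
$\chi_j\in\mathbb Z\vartheta+\mathbb Z\varpi$ under $\Gamma$.
\end{lemm}

\begin{proof}
Let $v\in\Vs$ and $w\in W\setminus0$. Choose a function $f$ on $V$ with
$f(v)\ne0$ whose $G$-weight is a positive multiple of $\theta$. Then
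$V_f\subset\Vs$. All $G$-stabilizers on the affine scheme $V_f\times W$ are
finite, so all $G$-orbits have the same dimension and are closed. Thus some
$G$-invariant function equals $1$ on $G\cdot(v,w)$ and $0$ on
$V_f\times\{0\}$. Multiplying by a high power of $f$ gives a function $h$ on
$V\times W$, of $G$-weight $\ell\theta$ for some $\ell$, with
\[
 h(v,w)\ne0,\qquad h(v,0)=0 .
\]
The functions of $G$-weight $\ell\theta$ are preserved by $\Gamma$ and by
scaling in $W$. After twisting by $\vartheta^{-\ell}$, they form a rational
representation of the torus $(\Gamma/G)\times\mathbb G_m$. Decompose $h$ into
eigenvectors. The terms of degree zero in $W$ add up to $h(\,\cdot\,,0)$,
which vanishes at $v$. So some term of positive degree is nonzero at $(v,w)$,
and its $\Gamma$-weight lies in $\ell\vartheta+\mathbb Z\varpi$. Finitely
many such terms suffice, since $\Vs\times(W\setminus0)$ is noetherian.
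\end{proof}

\begin{lemm}\label{lem:sub}
There is a constant $\beta\ge0$ with the following property. Let $\xi$ be a
$\CC$-point of $\LGQ$, and let $\widetilde E$ be a component of the
normalization of $\sC$. If a line bundle $\mathscr N$ on $\widetilde E$ has a
nonzero homomorphism to $\sW|_{\widetilde E}$, then
$\deg\mathscr N\le\beta$.
\end{lemm}

\begin{proof}
Evaluating $h_j$ on $u$ and on $\mathscr N\to\sW|_{\widetilde E}$ gives a
homomorphism
\[
 \mathscr N^{r_j}\longrightarrow u^*L_{\chi_j}|_{\widetilde E}.
\]
At a general point of $\widetilde E$, the map $u$ lands in $[\Vs/\Gamma]$ and
$\mathscr N\to\sW$ is injective on the fiber. So one of these homomorphisms
is nonzero, and $r_j\deg\mathscr N\le\deg u^*L_{\chi_j}|_{\widetilde E}$ for
that $j$. The right side is bounded by \eqref{eq:bounds}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
Every twisted curve has a line bundle $H$ that has degree at least $1$ on
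each component and on which all stabilizers act faithfully. Indeed, on the
normalization take the divisor with coefficient $1$ at each marking and
coefficients $1,-1$ at the two preimages of each node. Its line bundle can be
glued because the nodes are balanced. Then twist by a sufficiently ample
bundle from the coarse curve.

These conditions on $H$ are open. Also $\Vect_1\to\fM$ is smooth, because
$H^2(\sC,\sO)=0$. Hence there is a family of such pairs $(\sC,H)$ over a
scheme $Y$ of finite type in which all our curves occur. Fix an integer
$\ell_0>\beta+D+1$, and on this family put
\[
 \sG=\bigoplus_{\ell=\ell_0}^{\ell_0+N_0-1}H^{-\ell}.
\]

Let $\xi$ be a $\CC$-point of $\LGQ$, and identify its curve with a fiber of
the family. We claim that $\Hom(\sG,\sW)\otimes\sG\to\sW$ is surjective. Fix
a closed point $x\in\sC$ and an integer $\ell\ge\ell_0$, and put
$\mathscr F=\sW\otimes H^\ell$. Let $\nu$ be the normalization map, and let
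$\Delta$ be the reduced preimage of $x$ and of all nodes. On a component
$\widetilde E$ with canonical bundle $K$, Serre duality and
$\sW\cong\sW^\vee$ give
\[
 H^1\bigl(\widetilde E,\nu^*\mathscr F(-\Delta)\bigr)^\vee
 \cong\Hom\bigl(\nu^*H^\ell\otimes K(\Delta)^{-1},\,\nu^*\sW\bigr).
\]
By \eqref{eq:bounds} we have $\deg K(\Delta)\le D+1$. So the line bundle on
the right has degree greater than $\beta$, and the group vanishes by
Lemma~\ref{lem:sub}.

Let $I_x$ be the ideal of the reduced point $x$. The sheaf
$\nu_*(\nu^*\mathscr F(-\Delta))$ is a subsheaf of $I_x\mathscr F$ whose
quotient has finite support. Hence $H^1(\sC,I_x\mathscr F)=0$, and
$H^0(\sC,\mathscr F)$ surjects onto the $\Aut(x)$-invariants in the fiber of
$\mathscr F$ at $x$. The group $\Aut(x)$ is cyclic of order at most $N_0$,
and each of its characters occurs in the fiber of $\sG$. This proves the
claim.

Now $n$ general homomorphisms $\sG\to\sW$ generate $\sW$ at a chosen point of
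each component, and hence outside a finite set. Another $n$ general
homomorphisms generate $\sW$ on that finite set. So there is a surjection
$\sG^{\oplus2n}\to\sW$. Composing it with its dual, we see that $\sW$ is the
image of a homomorphism of constant rank $n$,
\[
 \sG^{\oplus2n}\longrightarrow\sW\cong\sW^\vee\longrightarrow
 (\sG^\vee)^{\oplus2n}.
\]
The homomorphisms $\sG^{\oplus2n}\to(\sG^\vee)^{\oplus2n}$ on the fibers of
the family are parametrized by a $Y$-scheme of finite type. Those of constant
rank $n$ form a locally closed subset $Y'$, which we give the reduced
structure. The image of the universal homomorphism over $Y'$ is a subbundle
of rank $n$. The resulting morphism $Y'\to\Vect_n$ meets every pair
$(\sC,\sW)$ that comes from a $\CC$-point of $\LGQ$. So $\LGQ$ maps into a
quasi-compact open substack of $\Vect_n$, and Lemma~\ref{lem:alg} finishes
the proof.
\end{proof}

\subsection{Separatedness}

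\begin{proof}[Proof of Theorem~\ref{thm:sep}]
By Lemma~\ref{lem:alg}, (F1) and Proposition~\ref{prop:bounded}, the stack is
algebraic and of finite type, with separated diagonal of finite type. Let
$\xi_1,\xi_2$ be objects over $T$ with an isomorphism over $\eta$. We show
that this isomorphism extends after base change.

By Proposition~\ref{prop:unique}, we may assume that $\xi_1$ and $\xi_2$ have
the same pointed coarse curve $C$, and that the isomorphism lies over the
identity of $C_\eta$. Let $U\subset C$ be the complement of the two base
loci, and let $\sU_j\subset\sC_j$ be its preimage. Then $\xi_j$ gives a
representable morphism
\[
 v_j:\sU_j\longrightarrow\fX_C|_U .
\]
The stack $\sU_j$ is proper and quasi-finite over $U$, and $\fX_C|_U$ is
separated over $U$. Hence $v_j$ is finite.

A flat $R$-algebra $\mathcal A$ with $\mathcal A/t\mathcal A$ reduced is
integrally closed in $\mathcal A[1/t]$. Indeed, if $a/t^\ell$ is integral and
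$\ell>0$, then a power of $a$ lies in $t\mathcal A$, and so does $a$. It
follows that $v_{j*}\sO_{\sU_j}$ is the integral closure of the structure
sheaf of $\fX_C|_U$ in $(v_{j*}\sO_{\sU_j})[1/t]$. This description involves
only the generic fiber. So the given isomorphism extends to an isomorphism
$\sU_1\cong\sU_2$ over $\fX_C|_U$.

Gluing with the identity of the nonspecial locus of $C$ gives an isomorphism
$\sC_1\cong\sC_2$ of pointed twisted curves. The two pairs $(u,\kappa)$ are
now identified over $U\cup C_\eta$. The complement of this open set consists
of finitely many nonspecial points of $C_0$, so the identification extends by
Lemma~\ref{lem:hartogs}. Thus $\LGQ$ is separated.

In particular, the automorphism group of a $\CC$-point $\xi$ is proper. Its
identity component $\Aut^\circ(\xi)$ has no nontrivial homomorphism to an
affine group. So it acts trivially on every $H^0(C,M^\ell)$, and hence on
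$C$, because $M$ is ample. Being connected, it has trivial image in
$\Aut(\sC)$ by (F1). The kernel of $\Aut(\xi)\to\Aut(\sC)$ is affine, by
Lemma~\ref{lem:alg} and (F1). Therefore $\Aut^\circ(\xi)$ is trivial. All
automorphism groups are thus finite, and in characteristic zero this means
that the stack is Deligne--Mumford.
\end{proof}

\subsection{Properness}

\begin{proof}[Proof of Theorem~\ref{thm:proper}]
Let $\xi_\eta$ be an object over $\eta$. By Theorem~\ref{thm:sep}, it
suffices to extend it over $T$ after base change. By
Proposition~\ref{prop:exist}, we may assume that its system extends to a
stable system $(C,M,\varphi)$. Let $Z$ be the base locus and put
$U=C\setminus Z$. Let $P\to C$ be the projective bundle of rank one quotients
of $\bigoplus_i\omega^{a_i}$. The $\varphi_i$ define a section $s:U\to P$.

Since $S$ is full, the $F_i$ define a $C$-morphism $\fX_C\to P$. Locally over
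$C$, the induced map from the coarse space is a base change of
\[
 [F_1:\cdots:F_N]:V\git_\theta G\longrightarrow\PP^{N-1}.
\]
This map is proper. It is also affine, because the preimage of the $i$-th
standard chart is $\Spec\CC[V_{f_i}]^G$. So it is finite. Hence $\fX_C$ is
proper over $T$, and its coarse space is finite over $P$ and thus projective.

The object $\xi_\eta$ gives a representable morphism
$\sC_\eta\setminus Z_\eta\to\fX_C$. After base change the points of $Z_\eta$
are rational, and we add them as markings. By (F3), the morphism extends
representably over a root stack of $\sC_\eta$ at these points. This is a
twisted stable map, since its projection to $C_\eta$ contracts no component.
By (F2) it extends, after base change, to a twisted stable map
\[
 v':\sC'\longrightarrow\fX_C .
\]
Let $s':C'\to P$ and $\pi:C'\to C$ be the induced maps from the coarse curve.
Then $s'$ is a stable map, and it agrees with $s$ over $U_\eta$.

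We claim that $\pi$ is an isomorphism over $U$. Away from the images of the
contracted components, $\pi$ is finite. It is an isomorphism there, because
$\sO_C$ is integrally closed in $\sO_C[1/t]$. Let $Q$ be the finite set of
those images that lie in $U$. Glue $U$ to $C'\setminus\pi^{-1}(Q)$ along
$U\setminus Q$. The result $C''$ is proper over $C$, and is a pointed nodal
curve over $T$. The maps $s$ and $s'$ glue to a map $C''\to P$. Any component
contracted by this map lies over $Z$, near which $C''$ coincides with $C'$.
So $C''\to P$ is a stable map with the same generic fiber as $s'$. Uniqueness
in (F2) gives $C'\cong C''$ over $P$, which proves the claim.

The added markings lie over $Z$. We may therefore glue $\sC'|_U$ to the
nonspecial locus of $C$. This gives a twisted curve $\sC$ over $T$ with
coarse curve $C$ and generic fiber $\sC_\eta$. The map $v'$ over $U$ and the
object $\xi_\eta$ together define a pair $(u,\kappa)$ on the complement of
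$Z\cap C_0$. By Lemma~\ref{lem:hartogs} it extends to $\sC$. The morphism $u$
is representable, since $v'$ is representable and all orbifold points lie
over $U$.

The tuple $\xi=(\sC,\Sigma,u,\kappa)$ satisfies $\Omega$-1, because $u$ lands
in $[\Vs/\Gamma]$ over $U$ and $S$ is full. Its system agrees with
$(C,M,\varphi)$ over $\eta$. It also agrees over $U$, where both systems are
the pullback of the tautological quotient by $s$. By
Lemma~\ref{lem:hartogs} the two systems agree on all of $C$. Hence $\xi$ is
$\Omega$-stable, and it is the required extension of $\xi_\eta$.
\end{proof}

\end{document}
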